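\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\ind{\mathbf{1}}

\title{Stationarity and power laws in Hawkes processes\\ with self-excitation and inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
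We study multivariate Hawkes processes with signed exponential reproduction functions and rectified intensities. At large scales such a process follows a piecewise linear fluid equation, and it has a stationary version when all fluid solutions decay. We show that there is a second stationary regime, in which the fluid equation has exponentially growing solutions but the Poisson noise does not let the process follow them. When the growing part of the fluid dynamics is gradient-like and accessible, we prove that a stationary version exists if and only if no growing direction is attracting. When there is a single growing direction, the number of points in a window has a power-law tail, whose exponent we compute. This happens on an open set of networks with one excitatory and two inhibitory neurons, and every positive exponent occurs. In particular the mean intensity may be infinite. Finally, we prove that the existence of a stationary version is not semidecidable, which answers a question of Baeumer and Kresin.
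\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Hawkes processes \cite{hawkes} describe events that modify the rate of later events, such as earthquakes, orders in a market, or spikes of neurons. When all interactions are excitatory, the cluster representation \cite{hawkesoakes} reduces their long time behavior to the spectral radius of the mean reproduction matrix. Below one there is a stationary version, and the number of points in a window has exponential moments. Above one the process grows exponentially. Power laws appear only at the critical point, or when they are put in the model by hand.

With inhibition there is no such representation. Br\'emaud and Massouli\'e \cite{bm} proved stability under a contraction condition on the absolute values of the reproduction functions. Costa, Graham, Marsalle and Tran \cite{cgmt} dominated the process by its excitatory part. When this part is subcritical, they obtained a renewal structure, limit theorems and concentration inequalities; see also \cite{ccc,srr}. These methods do not let inhibition compensate for a supercritical excitation. That it can do so was shown for particular models in \cite{rl,cmm1,cmm2}, and Costa, Maillard and Muraro \cite{cmm2} single out the search for necessary and sufficient conditions for stationarity as an open question.

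The natural candidate for such a condition is the stability of the deterministic fluid equation which the process follows when its intensity is large. For exponential reproduction functions, Baeumer and Kresin \cite{bk} recently proved that a stationary version exists if all fluid solutions tend to zero. They proved the converse for a family of networks simulating Turing machines, and deduced that stationarity is undecidable. They leave two points unsettled: whether the converse holds in general, and whether stationarity is at least semidecidable, as fluid stability is.

We answer both in the negative, and describe the regime that the fluid criterion misses. A growing fluid solution may be unstable in transverse directions. The noise then pushes the process away from it, and inhibition ends the burst. A burst lasts a time with an exponential tail, during which it grows exponentially, so that its size has a power-law tail. The mechanism needs no tuning of the parameters. It already occurs for three neurons, each of which is purely excitatory or purely inhibitory.

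The main tool is a Lyapunov function which is singular on the growing solutions, the singularity being cut off at the scale of the Poisson fluctuations. For semidecidability we introduce an auxiliary network in which two populations race against each other. It turns transient networks into stationary ones and fluid-stable networks into transient ones.

\subsection{Definitions and notations}

\subsubsection*{Hawkes processes}

We write $|x|$ for the $\ell^1$ norm on $\R^d$, $e_i$ for the basis vectors, and $x^+$ for the componentwise positive part. A \emph{network} is given by baseline rates $b\in(0,\infty)^d$ and a matrix $A\in\R^{d\times d}$, its reproduction functions being $h_{ij}(t)=A_{ij}e^{-t}$. Let $Q_1,\dots,Q_d$ be independent Poisson point processes of unit intensity on $(0,\infty)^2$. The Hawkes process $N=(N_1,\dots,N_d)$ with initial condition $x\in\R_+^d$ solves
\begin{equation}\label{eq:N}
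\left\{
\begin{aligned}
&N_i(dt)=\int_0^\infty \ind_{\{\theta\le\Lambda_i(X_{t-})\}}\,Q_i(dt,d\theta),
\qquad \Lambda(x)=(b+Ax)^+,\\
&X_t=e^{-t}x+\int_{(0,t]}e^{-(t-s)}\,N(ds).
\end{aligned}
\right.
\end{equation}
This equation has a pathwise unique solution, which does not explode, and $X$ is a strong Markov process on $\R_+^d$; see \cite{bm} or \cite[Prop.~2.3]{bk}. We denote its law by $\P_x$. Stationary versions of $N$ correspond to invariant probabilities of $X$. We call the coordinates \emph{neurons} and the atoms of $N$ \emph{spikes}. A neuron is \emph{silent} when its intensity is zero.

\subsubsection*{The fluid equation and its growing modes}

The \emph{fluid equation} is
\begin{equation}\label{eq:fluid}
\dot x=-x+(Ax)^+,\qquad x\in\R_+^d .
\end{equation}
Its solution from $x$ is denoted by $\varphi_t(x)$. It is positively homogeneous in $x$, and $|\varphi_t(x)|\ge e^{-t}|x|$.

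\begin{defi}\label{def:mode}
A \emph{growing mode} is a vector $v\in\R_+^d$ with $|v|=1$ such that $(Av)^+=(1+\gamma)v$ for some $\gamma>0$, that is, $\varphi_t(v)=e^{\gamma t}v$. Let $I=\{i:v_i>0\}$ and define the matrix $J$ by $(Jx)_i=-x_i+\ind_{\{i\in I\}}(Ax)_i$.
\begin{enumerate}[\rm a)]
\item The mode is \emph{hyperbolic} if $(Av)_i\neq0$ for all $i$, the eigenvalues of $J$ with real part at least $\gamma$ are simple, and $\gamma$ is the only one with real part $\gamma$. If $\sigma_1,\dots,\sigma_k$ are those with real part larger than $\gamma$, we set
\begin{equation}\label{eq:alpha}
\alpha(v)\triangleq\frac1\gamma\sum_{i=1}^k(\Re\sigma_i-\gamma).
\end{equation}
We say that $v$ is \emph{attracting} if $k=0$, that is, if $\alpha(v)=0$.
\item The mode is \emph{accessible} if, for arbitrarily large $R$, some point within distance $d$ of $Rv$ can be reached from $0$ by finitely many steps $x\to x+e_i$, each satisfying $\Lambda_i(x)>0$.
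\end{enumerate}
\end{defi}

Accessibility only says that the spikes, which have unit size, can lead to the mode. It is automatic if $b_i>\sum_j|A_{ij}|$ for all $i$, since one can then follow the integer parts of $tv$.

The next assumption is the usual no-cycle condition of gradient-like dynamics \cite{conley}. It is imposed only on the growing part of the dynamics, and the decaying solutions may be arbitrarily complicated.

\begin{hyp}\label{hyp:grad}
There are hyperbolic growing modes $v_1,\dots,v_n$, with $n\ge0$, a number $\eta_0>0$, and a continuous function $\Psi$ on $\R_+^d\setminus\{0\}$ which depends only on $x/|x|$ and is nonincreasing along fluid solutions, such that the levels $c_j=\Psi(v_j)$ satisfy $c_1<\dots<c_n$ and:
\begin{enumerate}[\rm i)]
\item if $|\Psi(x)-c_j|\le\eta_0$ and $x/|x|\ne v_j$, then $\Psi(\varphi_t(x))<\Psi(x)$ for all $t>0$;
\item every fluid solution along which $\Psi$ does not converge to one of the $c_j$ tends to $0$.
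\end{enumerate}
\end{hyp}

The case $n=0$ is \emph{fluid stability}: all solutions of \eqref{eq:fluid} tend to $0$. It contains the case where $A^+$ has spectral radius less than one.

\subsection{Main results}

The first result says that, under Assumption~\ref{hyp:grad}, a growing solution prevents stationarity only if it is attracting. Proofs are given in Section~\ref{sec:proofs}.

\begin{thm}[Criterion for stationarity]\label{thm:crit}
\leavevmode
\begin{enumerate}[\rm a)]
\item Let Assumption~\ref{hyp:grad} hold, with none of the $v_j$ attracting. Then $X$ has a unique invariant probability $\pi$, and $\pi$ has a finite moment of some positive order. Any two solutions of \eqref{eq:N} driven by the same $Q_i$ have the same spikes after an a.s.\ finite time.
\item If there is an accessible attracting hyperbolic growing mode, then $\P_x(|X_t|\to\infty)>0$ for all $x$, and there is no invariant probability.
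\end{enumerate}
\end{thm}

Thus, when Assumption~\ref{hyp:grad} holds with accessible modes, a stationary version exists if and only if $\alpha(v_j)>0$ for all $j$. The same numbers govern its tails.

\begin{thm}[Power laws]\label{thm:tail}
Let $v$ be an accessible hyperbolic growing mode and $\pi$ an invariant probability. Then
\[
\liminf_{R\to\infty}\frac{\log\P_\pi(|N(0,1]|>R)}{\log R}\ge-\alpha(v).
\]
If moreover Assumption~\ref{hyp:grad} holds with $n=1$ and $v_1=v$, then, as $R\to\infty$,
\begin{equation}\label{eq:tail}
\P_\pi(|N(0,1]|>R)=R^{-\alpha(v)+o(1)},\qquad \pi(|x|>R)=R^{-\alpha(v)+o(1)}.
\end{equation}
\end{thm}

We now exhibit this regime. For $\rho\ge1$ let
\begin{equation}\label{eq:Arho}
A_\rho\triangleq\begin{pmatrix}2+2\rho&-1&-1\\ 1&0&0\\ \rho^2+4\rho&-2\rho^2-2&0\end{pmatrix}.
\end{equation}
The first neuron is excitatory and the other two are inhibitory. The eigenvalues of $A_\rho$ are $2$ and $\rho\pm\mathrm i$, and $(2,1,4\rho-1)\,e^t$ is a fluid solution for every $\rho$.

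\begin{thm}[An open set of networks with power laws]\label{thm:ex}
Let $b\in(0,\infty)^3$ be arbitrary.
\begin{enumerate}[\rm a)]
\item If $\rho>2$, every $A$ in a neighborhood of $A_\rho$ in $\R^{3\times3}$ has an exponentially growing fluid solution, and yet satisfies the conclusions of Theorem~\ref{thm:crit}~a). The tails are given by \eqref{eq:tail} with exponent
\[
\alpha=\frac{\operatorname{tr}A-3\mu}{\mu-1},
\]
where $\mu$ is the real eigenvalue of $A$. For $A=A_\rho$ the exponent is $2\rho-4$.
\item If $1\le\rho<2$, no $A$ in a neighborhood of $A_\rho$ has an invariant probability.
\end{enumerate}
\end{thm}

\begin{rem}
Every exponent in $(0,\infty)$ occurs. For $2<\rho<3$ the number of spikes in a window has infinite variance. For $2<\rho<5/2$ it has infinite mean. In that case the ergodic theorem and Theorem~\ref{thm:crit}~a) show that $|N(0,t]|/t\to\infty$ a.s.\ from every initial condition, although the process converges to a stationary regime. None of this can happen under domination by a subcritical linear process.
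\end{rem}

One might hope to exhaust the stationary networks by a longer and longer list of sufficient conditions. The last result rules this out. A set is \emph{semidecidable} if some algorithm halts exactly on its elements.

\begin{thm}[Stationarity is not semidecidable]\label{thm:semi}
Let all baseline rates be equal to $1$. There is a computable map sending each $A\in\Q^{d\times d}$ to a matrix $A^\star\in\Q^{(d+6)\times(d+6)}$ such that:
\begin{enumerate}[\rm a)]
\item if $A$ is fluid stable, then $A^\star$ has no invariant probability;
\item if $\P_0(|X_t|\to\infty)>0$ for $A$, then $A^\star$ has an invariant probability.
\end{enumerate}
Consequently, the set of rational matrices that have an invariant probability is not semidecidable.
\end{thm}

The last assertion uses one outside result, \cite[Theorem~2.6]{bk}, which is stated in Section~\ref{sec:proofs}. It is shown in \cite{bk} that the complementary set is not semidecidable either.

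\begin{rem}
We only treat exponential reproduction functions with a common decay rate. Assumption~\ref{hyp:grad} excludes growing solutions whose direction is periodic or chaotic, and \eqref{eq:tail} does not identify a constant in front of the power. We do not settle whether the same regime occurs for a single neuron with a reproduction function of bounded support, which is the setting of \cite{cgmt}.
\end{rem}

The closest work is \cite{bk}. Its Theorem~6.1 gives existence in the case $n=0$ of Theorem~\ref{thm:crit}~a), following the fluid approach to queueing networks \cite{dai}. In queueing theory, Bramson \cite{bramson} constructed a stable network whose fluid model is unstable, and Theorem~\ref{thm:ex} is a counterpart of his example. Kanazawa and Sornette \cite{ks} derived power laws for nonlinear Hawkes processes by asymptotic methods. Their mechanism is different, since it relies on random marks of both signs and on rapidly growing intensity functions.

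Several ideas in the proofs come from other settings. That noise avoids unstable equilibria goes back to Pemantle \cite{pemantle} for urn models. Growth along attracting directions is studied for such models in \cite{bst}, and passages near saddles in \cite{bakhtin}. Lyapunov functions with a negative power of the distance to an unstable set appear in \cite{bs,em}. Stabilization by noise with polynomial tails is obtained for planar diffusions in \cite{hm}. The coupling argument for uniqueness is that of \cite{bm}, and Lemma~\ref{lem:exist}~b) is a state-dependent drift criterion in the spirit of \cite{mt}.

\section{Hawkes processes at large scale}\label{sec:large}

This section collects facts that hold for every network. The classical proofs of Lemmas~\ref{lem:fluid} and \ref{lem:exist} are given in the Appendix. We set $\beta(A)=\max_j\sum_iA_{ij}^+$ and $\tau_M=\inf\{t\ge0:|X_t|\le M\}$. The letters $c$ and $C$ denote positive constants which may change from line to line.

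\subsection{Fluid approximation}

\begin{lem}\label{lem:fluid}
For all $T,m>0$ there is $C$ such that, for all $x$,
\begin{gather}
\E_x\sup_{t\le T}|X_t|\le(|x|+|b|T)\,e^{\beta(A)T},\label{eq:growth}\\
\E_x\sup_{t\le T}|X_t-\varphi_t(x)|^m\le C(1+|x|)^{m/2}.\label{eq:approx}
\end{gather}
\end{lem}

Hence, for $\eps>0$, the event $\{\sup_{t\le T}|X_t-\varphi_t(x)|>\eps|x|\}$ contributes less than any power of $|x|$ to the expectation of a polynomially bounded function of $X_T$.

\begin{lem}\label{lem:decay}
Let $\cL\subset\R_+^d$ be a closed cone such that every fluid solution staying in $\cL$ forever tends to $0$. There are $c,C>0$ such that $|\varphi_T(x)|\le Ce^{-cT}|x|$ whenever $\varphi_t(x)\in\cL$ for all $t\le T$.
\end{lem}

\begin{proof}
For each unit vector $x\in\cL$ there is a time at which $\varphi_t(x)\notin\cL$ or $|\varphi_t(x)|<1/2$. Both conditions are open in $x$, so by compactness these times may be chosen at most $T_1$. By homogeneity, a solution that stays in $\cL$ on $[0,T]$ satisfies $|\varphi_T(x)|\le2^{1-T/T_1}e^{\beta(A)T_1}|x|$.
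\end{proof}

\subsection{Coupling and invariant probabilities}

Consider two solutions $X$ and $X'$ of \eqref{eq:N}, started from $x$ and $x'$ and driven by the same $Q_i$. As long as they have the same spikes, $X_t-X'_t=e^{-t}(x-x')$. The first disagreement thus occurs at rate at most $\|A\|e^{-t}|x-x'|$, where $\|A\|$ is the operator norm. Therefore
\begin{equation}\label{eq:coupling}
\P(X\text{ and }X'\text{ have the same spikes forever})\ge e^{-\|A\||x-x'|}.
\end{equation}
In particular $X$ is a Feller process. We call a measurable set of paths \emph{asymptotic} if it is invariant under time shifts and under the addition of the functions $t\mapsto e^{-t}u$, $u\in\R^d$.

\begin{lem}\label{lem:01}
Let $\cE$ be an asymptotic event.
\begin{enumerate}[\rm a)]
\item The function $x\mapsto\P_x(\cE)$ is continuous. If it is positive at $0$, it is bounded below by a positive constant on every bounded set.
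\item Almost surely, $\cE$ holds on the event $\{\limsup_{t\to\infty}\P_{X_t}(\cE)>0\}$.
\item If $\gamma>0$ and $\P_x(\liminf t^{-1}\log|X_t|>\gamma)=1$ for all $x$, then $\P_x(|X_t|\ge e^{\gamma t})\to1$ as $t\to\infty$, uniformly on bounded sets.
\end{enumerate}
\end{lem}

\begin{proof}
Continuity follows from \eqref{eq:coupling}. From any $x$, with positive probability there is no spike until $X$ is in a given neighborhood of $0$. This proves a). The martingale $\P_{X_t}(\cE)$ converges a.s.\ to $\ind_\cE$ by L\'evy's zero-one law, which proves b). For c), cover the bounded set by finitely many small balls and use \eqref{eq:coupling}.
\end{proof}

\begin{lem}\label{lem:exist}
\leavevmode
\begin{enumerate}[\rm a)]
\item If $\limsup_{t\to\infty}t^{-1}\int_0^t\P_x(|X_s|\le M)\,ds>0$ for some $x$ and $M$, there is an invariant probability.
\item The same holds if $\P_x(\tau_M\le C\log|x|)\to1$ as $|x|\to\infty$, for some $C$ and $M$.
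\item If $\pi$ is an invariant probability, then $\P_\pi(|X_t|\to\infty)=0$, and $t^{-1}\log(1+|X_t|)\to0$ holds $\P_0$-a.s.
\end{enumerate}
\end{lem}

\section{The process near a growing mode}\label{sec:mode}

In this section $v$ is a hyperbolic growing mode. We use the notation of Definition~\ref{def:mode}, with $\alpha=\alpha(v)$ and $\theta_i=\Re\sigma_i$. We first describe the noise in the unstable directions. We then show that it expels the process from the mode, and finally we estimate the probability that it does not.

\subsection{Fluctuations in the unstable directions}

The spectral decomposition of $J$ gives
\[
x=S(x)v+\sum_{i=1}^kD_i(x)w_i+\Pi x .
\]
Here $w_i$ is an eigenvector for $\sigma_i$, and $S$ and $D_i$ are linear forms with $S\circ J=\gamma S$ and $D_i\circ J=\sigma_iD_i$. Conjugate eigenvalues have conjugate forms, so that $D=(D_1,\dots,D_k)$ takes its values in a real vector space $\mathbb H\subset\C^k$ of dimension $k$. The projection $\Pi$ corresponds to the other eigenvalues. We choose a norm on its range such that $\|e^{tJ}\Pi x\|\le e^{\gamma_-t}\|\Pi x\|$ for some $\gamma_-<\gamma$. Let
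\[
\cU(\delta)\triangleq\bigl\{x\in\R_+^d:\ S(x)>0,\ \|\Pi x\|\le\delta S(x),\ |D_i(x)|\le\delta S(x)\text{ for all }i\bigr\}.
\]
We fix $\delta>0$ so small that on $\cU(2\delta)$ we have $|x|/2\le S(x)\le2|x|$, and each $(Ax)_i/|x|$ is within a factor $2$ of $(Av)_i$. In this cone the fluid equation reads $\dot x=Jx$. For $|x|$ large the drift $-x+\Lambda(x)$ equals $Jx$ plus a constant vector.

\begin{lem}\label{lem:clt}
Let $T\ge1$. Let $|x_n|\to\infty$ and $x_n/|x_n|\to x$, where $\varphi_t(x)\in\cU(\delta)$ for all $t\le T$. Under $\P_{x_n}$ the vector $\xi^n$ with coordinates
\[
\xi^n_i=|x_n|^{-1/2}\bigl(e^{-\sigma_iT}D_i(X_T)-D_i(x_n)\bigr)
\]
has moments of all orders bounded in $n$. It converges in law to a centered Gaussian vector $\xi$ of $\mathbb H$, whose covariance lies between $c\,\mathrm{Id}$ and $C\,\mathrm{Id}$ with $c,C$ independent of $T$ and $x$.
\end{lem}

\begin{proof}
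For large $n$ we have $D_i(\varphi_T(x_n))=e^{\sigma_iT}D_i(x_n)$, so the moment bounds follow from \eqref{eq:approx}. With probability tending to $1$, the process stays in $\cU(2\delta)$ until time $T$. In that case
\[
\xi_i^n=|x_n|^{-1/2}\sum_{j\in I}\int_0^Te^{-\sigma_it}D_i(e_j)\bigl(N_j(dt)-\Lambda_j(X_t)\,dt\bigr)+O(|x_n|^{-1/2}).
\]
Let $u_j(t)=(e^{-\sigma_it}D_i(e_j))_i\in\mathbb H$. The martingale above has vanishing jumps. By \eqref{eq:approx}, its predictable bracket converges in probability to
\[
\sum_{j\in I}\int_0^Tu_j(t)^{\otimes2}\,(A\varphi_t(x))_j\,dt .
\]
The martingale central limit theorem \cite[Theorem~7.1.4]{ek} gives the convergence. For $j\in I$ we have $ce^{\gamma t}\le(A\varphi_t(x))_j\le Ce^{\gamma t}$. The upper bound on the covariance follows from $2\theta_i>\gamma$. The range of $J+\mathrm{Id}$ is supported by $I$, hence so are the $w_i$. The vectors $u_j(t)$, $j\in I$, therefore span $\mathbb H$ for each $t$, and the integral over $[0,1]$ gives the lower bound.
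\end{proof}

\subsection{A singular Lyapunov function}

For $0<q<1$ and $p>0$ let
\begin{equation}\label{eq:W}
W(x)\triangleq|x|^p\prod_{i=1}^k\biggl(\frac{|x|}{|D_i(x)|+|x|^{1/2}}\biggr)^q .
\end{equation}
For $|x|\ge1$ we have $c|x|^p\le W(x)\le|x|^{p+kq/2}$. The function $W$ is largest where the unstable coordinates are of the size of the noise.

\begin{lem}\label{lem:W}
In the setting of Lemma~\ref{lem:clt}, with $C$ independent of $T$ and $x$,
\[
\limsup_{n\to\infty}\frac{\E_{x_n}W(X_T)}{W(x_n)}\le Ce^{-\gamma(\alpha q-p)T}.
\]
\end{lem}

\begin{proof}
Let $y^n_i=D_i(x_n)/|x_n|^{1/2}$ and $G_n=|X_T|/|x_n|\ge e^{-T}$. Then
\[
\frac{W(X_T)}{W(x_n)}=G_n^{p+kq}\prod_{i=1}^k\biggl(\frac{|y_i^n|+1}{e^{\theta_iT}|y_i^n+\xi_i^n|+G_n^{1/2}}\biggr)^q .
\]
Since $|y_i^n|\le|y_i^n+\xi_i^n|+|\xi_i^n|$, each fraction is at most $C_T(1+|\xi_i^n|)$. These random variables are thus uniformly integrable. Moreover $G_n\to|\varphi_T(x)|\le4e^{\gamma T}$ in probability. Along a subsequence, each $y_i^n$ either tends to infinity or has a finite limit $y_i$. In the first case the $i$-th fraction tends to $e^{-\theta_iT}$. The limit of the expectations is therefore at most
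\[
Ce^{\gamma(p+kq)T-q\sum_i\theta_iT}\ \E\prod_{i:\,y_i\text{ finite}}\biggl(\frac{|y_i|+1}{|y_i+\xi_i|}\biggr)^q .
\]
The exponent equals $-\gamma(\alpha q-p)T$. The density of $\xi$ is bounded by a constant times a fixed product of Gaussian densities, one on $\R$ for each real $\sigma_i$ and one on $\C$ for each conjugate pair. As $q<1$, the function $|z|^{-q}$ is locally integrable on $\R$, and $|z|^{-2q}$ is locally integrable on $\C$. The Gaussian averages of their translates by $y$ are $O((1+|y|)^{-q})$ and $O((1+|y|)^{-2q})$ respectively. The last expectation is thus bounded independently of $T$, $x$ and the $y_i$.
\end{proof}

\subsection{Following the mode}

The next lemma gives the cost of holding some unstable coordinates at the level of the noise during a time $T$.

\begin{lem}\label{lem:hold}
There is $c_0>0$, and for each $T\ge1$ there is $R_T$, with the following property. Let $F\subset\{1,\dots,k\}$ be closed under conjugation, and let $x\in\R^d_+$ satisfy
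\begin{equation}\label{eq:state}
S(x)\ge R_T,\qquad\|\Pi x\|\le\delta S(x),\qquad |D_i(x)|\le R_T^{-1/2}S(x)\ \text{ for all }i,
\end{equation}
and $|D_i(x)|\le S(x)^{1/2}$ for $i\in F$. Then, with $\P_x$-probability at least $c_0\prod_{i\in F}e^{-(\theta_i-\gamma/2)T}$,
\begin{gather*}
\tfrac12e^{\gamma T}\le S(X_T)/S(x)\le2e^{\gamma T},\qquad\|\Pi X_T\|\le\delta S(X_T),\\
|D_i(X_T)|\le S(X_T)^{1/2}\ \ (i\in F),\qquad
|D_i(X_T)|\le e^{\theta_iT}\bigl(|D_i(x)|+S(x)^{1/2}\bigr)\ \ (i\notin F).
\end{gather*}
\end{lem}

\begin{proof}
Fix $T$ and $F$. It suffices to bound the lower limit of the probability along any sequence $x_n$ satisfying the hypotheses with $R_T$ replaced by $n$. We may assume that $x_n/|x_n|\to x$ and that $y_i^n=D_i(x_n)/|x_n|^{1/2}$ converges for $i\in F$; note that $|y^n_i|\le\sqrt2$ for these $i$. Then $D(x)=0$, so $\varphi_t(x)$ stays in $\cU(\delta)$ and Lemma~\ref{lem:clt} applies. By \eqref{eq:approx}, the conditions on $S$ and $\Pi$ hold with probability tending to $1$. Given these, the conditions on $D$ hold as soon as
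\[
|y_i^n+\xi_i^n|<\tfrac14e^{-(\theta_i-\gamma/2)T}\ \ (i\in F),\qquad|\xi_i^n|<\tfrac12\ \ (i\notin F).
\]
This asks $\xi^n$ to lie in an open subset of $\mathbb H$ of volume at least $c\prod_{i\in F}e^{-(\theta_i-\gamma/2)T}$, contained in a fixed ball. On this ball the density of $\xi$ is bounded below independently of $T$ and $x$.
\end{proof}

\section{An auxiliary race network}\label{sec:race}

This section prepares the proof of Theorem~\ref{thm:semi}, and baseline rates are equal to $1$. Given a network, we make it race against a single self-exciting neuron. If the network wins, the whole system is reset. If it loses, the neuron escapes to infinity.

Below, \emph{w.h.p.}\ means with probability tending to $1$ as $R\to\infty$, uniformly over initial conditions with $|x|\le R$. By \eqref{eq:growth}, for each $C$ there is $C'$ such that
\begin{equation}\label{eq:poly}
\sup_{t\le C\log R}|X_t|\le R^{C'}\quad\text{w.h.p.}
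\end{equation}

\subsection{A self-exciting neuron under inhibition}

\begin{lem}\label{lem:single}
Let $a\ge2$, and let a neuron with state $Z$, started from $z$, have intensity $(1+aZ_{t-}-\iota_t)^+$, where $\iota\ge0$ is predictable and locally bounded. There is a martingale $\cM$ with $\E\sup_t\cM_t^2\le C_a(1+z)$ such that
\[
z-\int_0^te^{-(a-1)s}\iota_s\,ds\ \le\ e^{-(a-1)t}Z_t-\cM_t\ \le\ z+1 .
\]
If $\iota\equiv1/2$, then $\liminf t^{-1}\log Z_t\ge a-1$ a.s.
\end{lem}

\begin{proof}
Let $\lambda_t$ be the intensity, and $\cM$ the integral of $e^{-(a-1)t}$ against the compensated spike train. The drift of $e^{-(a-1)t}Z_t$ is $e^{-(a-1)t}(\lambda_t-aZ_t)$, and $-\iota_t\le\lambda_t-aZ_t\le1$. This gives the two inequalities. It also gives $\E Z_t\le(z+1)e^{(a-1)t}$, hence $\E\cM_\infty^2=\int_0^\infty e^{-2(a-1)t}\E\lambda_t\,dt\le C_a(1+z)$, and Doob's inequality applies.

If $\iota\equiv1/2$, then $Z$ is a network with baseline $1/2$. The asymptotic event in the statement has probability at least $1/2$ from all large $z$, hence positive probability from $0$. By Lemma~\ref{lem:01}~a) its probability is bounded below on $\R_+$, and by Lemma~\ref{lem:01}~b) it is almost sure.
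\end{proof}

\subsection{Definition and behavior of the race}

Let $B$ be an $m\times m$ matrix and $a\ge2$. Set $\beta=\max(1,\beta(B))$ and $\Theta=4\beta^2$. The \emph{race network} $\mathsf R_a(B)$ has state $x=(y,z,l)\in\R_+^m\times\R_+\times\R_+$ and intensities
\begin{equation}\label{eq:race}
\bigl(1+(By)_i-\Theta l\bigr)^+\ \ (i\le m),\qquad(1+az-|y|-l)^+,\qquad(1+|y|-3az)^+,
\end{equation}
for the neurons $y_i$, $z$ and $l$ respectively. We write $X=(Y,Z,L)$ and
\[
\cC\triangleq\{|y|+l\ge2az\},\qquad\cB\triangleq\cC\cup\{|x|\le3\},\qquad\tau_\cB\triangleq\inf\{t:X_t\in\cB\}.
\]
Outside $\cB$ we have $az>1$ and $|y|<2az$, so that \emph{the neuron $l$ is silent outside $\cB$}. Entering $\cB$ resets the system.

\begin{lem}\label{lem:reset}
There are $T$ and $M$ such that $\P_x(\tau_M>nT)\le2^{-n}|x|$ for all $x\in\cB$ and $n\ge0$.
\end{lem}

\begin{proof}
Consider the fluid solution from $x=(y,z,l)\in\cC$, and let $(\tilde y,\tilde z,\tilde l)=e^t\varphi_t(x)$. All its coordinates are nondecreasing, so $\tilde z=z$ is constant. Moreover $\frac{d}{dt}|\tilde y|\le\beta|\tilde y|$, and $\frac{d}{dt}|\tilde y|=0$ when $\Theta\tilde l\ge\beta|\tilde y|$. Let $r=\max(|y|,6az)\le3|x|$. Once $|\tilde y|$ has reached $r$,
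\[
\frac{d\tilde l}{dt}\ge\frac{|\tilde y|}2\ge\frac1{2\beta}\frac{d|\tilde y|}{dt},\qquad\text{so that}\qquad\Theta\tilde l\ge2\beta(|\tilde y|-r).
\]
Hence $|\tilde y|$ never exceeds $2r$. It follows that $|\varphi_t(x)|\le(7+6t)e^{-t}|x|$. By \eqref{eq:approx}, there are $T$ and $M\ge3$ such that $\E_x|X_T|\le|x|/2$ for all $x\in\cC$ with $|x|>M$.

In $\cC$ the neuron $z$ is silent as long as $|y|+l\ge2$. Increasing $M$, we thus have $X_T\in\cC$ almost surely for these $x$. The sequence $2^n|X_{nT}|$, stopped when $|X_{nT}|\le M$, is then a supermartingale, and Markov's inequality concludes the proof.
\end{proof}

\begin{defi}
A network with state $Y$ \emph{outruns} the rate $\gamma$ if there is $C$ such that, w.h.p., $|Y_t|\ge Re^{\gamma t}$ for some $t\le C\log R$.
\end{defi}

\begin{prop}\label{prop:race}
\leavevmode
\begin{enumerate}[\rm a)]
\item If $B$ outruns $a-1$, then $\mathsf R_a(B)$ has an invariant probability.
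\item Suppose that the network $B$ satisfies $\P_0(\limsup t^{-1}\log|Y_t|<a-1)>0$. Then $\mathsf R_a(B)$ has no invariant probability, and from every initial condition it a.s.\ stays outside $\cB$ from some time on.
\end{enumerate}
\end{prop}

\begin{proof}
a) Start from $|x|\le R$, let $t_1=2\log R$, and suppose that $\tau_\cB>t_1$. By \eqref{eq:poly}, w.h.p.\ $|X_{t_1}|\le R^{C_1}$. For $t\le\tau_\cB-t_1$ we have $L_{t_1+t}\le e^{-t}/R$. Let $Y'$ be the network $B$ started from $Y_{t_1}$ and driven by the same Poisson processes after $t_1$. As in \eqref{eq:coupling}, the probability that $Y_{t_1+\cdot}$ and $Y'$ differ before $\tau_\cB$ is at most $m\Theta/R$.

By Lemma~\ref{lem:single}, w.h.p.\ $Z_{t_1+t}\le R^{C_1+1}e^{(a-1)t}$ for all $t$. By assumption, w.h.p.\ $|Y'_t|\ge R^{C_1+2}e^{(a-1)t}$ for some $t\le C\log R$. Hence $\tau_\cB\le t_1+C\log R$ w.h.p. By \eqref{eq:poly} and Lemma~\ref{lem:reset}, $\tau_M\le C'\log R$ w.h.p., and Lemma~\ref{lem:exist}~b) applies.

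b) Consider the asymptotic event $\cE=\{Z_t\to\infty,\ (|Y_t|+L_t)/Z_t\to0\}$, and start from $(0,z,0)$. Until $\tau_\cB$ we have $L=0$, and $Y$ coincides with the network $B$ started from $0$, say $Y'$. There are $0<\gamma<a-1$ and $C$ such that $\{|Y'_t|\le Ce^{\gamma t}\text{ for all }t\}$ has positive probability. In Lemma~\ref{lem:single}, the event $\{\sup|\cM|\le z/4\}$ has probability tending to $1$ as $z\to\infty$. For large $z$, on the intersection of these two events, $Z_t\ge\frac z2e^{(a-1)t}$ for $t\le\tau_\cB$. This forces $\tau_\cB=\infty$, and $\cE$ holds.

From $0$, the neuron $z$ can spike any number of times in quick succession before any other neuron does. So $\P_0(\cE)>0$. By Lemma~\ref{lem:01}~a), $\P_x(\cE)>0$ for all $x$, which excludes an invariant probability by Lemma~\ref{lem:exist}~c). By Lemma~\ref{lem:reset}, $\P_x(\cE)$ is moreover bounded below on $\cB$. If $\cB$ were visited at arbitrarily large times, $\cE$ would hold by Lemma~\ref{lem:01}~b). But on $\cE$ the process eventually stays outside $\cB$.
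\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:crit}~a)}

We cut the state space into layers according to the value of $\Psi$. The fluid flow can only go down through the layers, and we give a higher degree to the Lyapunov function in the higher ones.

\paragraph{Step 1: The layers.}
Let $\cU_j$ be the cone $\cU(\delta)$ associated with $v_j$, and $k_j$ its number of unstable eigenvalues. We choose $\eta\in(0,\eta_0]$ so small that the intervals $[c_j-\eta,c_j+\eta]$ are disjoint and that
\begin{equation}\label{eq:thin}
\text{if }T\ge1\text{ and }|\Psi(\varphi_t(x))-c_j|\le\eta\text{ on }[0,T],\quad\text{then }\varphi_t(x)\in\cU_j\text{ on }[0,T].
\end{equation}
This is possible. Otherwise, letting $\eta\to0$, compactness would give a piece of solution of length $1$ on which $\Psi=c_j$ and which is not contained in the interior of $\cU_j$. This contradicts Assumption~\ref{hyp:grad}~i).

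Let $s_0=-\infty$, $s_{2j-1}=c_j-\eta$, $s_{2j}=c_j+\eta$ and $s_{2n+1}=\infty$. The layers are $\cL_l=\{s_{l-1}<\Psi\le s_l\}$ for $1\le l\le2n+1$. Choose $q_j\in(0,1)$ and exponents $0<p_1<\dots<p_{2n+1}$ such that
\begin{equation}\label{eq:exponents}
p_{2j}<\alpha(v_j)\,q_j,\qquad p_{2j}+k_jq_j/2<p_{2j+1}.
\end{equation}
Since all $\alpha(v_j)$ are positive, this can be done from the top down. If $n=1$ then $p_1$ can be any number in $(0,\alpha(v_1))$, and if $n=0$ it is arbitrary.

For odd $l$ let $V_l(x)=|x|^{p_l}$. For $l=2j$ let $V_l$ be the function \eqref{eq:W} associated with $v_j$, $p_{2j}$ and $q_j$. Set $V=V_l$ on $\cL_l\cap\{|x|\ge1\}$, and $V=1$ on $\{|x|<1\}$. Then $V$ is polynomially bounded and $V\ge c|x|^{p_1}$. By \eqref{eq:exponents}, on the layers below $\cL_l$ we have $V\le C(1+|x|)^{p'}$ for some $p'<p_l$.

\paragraph{Step 2: The drift inequality.}
We claim that, for $T$ large enough,
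\begin{equation}\label{eq:drift}
\limsup_{|x|\to\infty}\frac{\E_xV(X_T)}{V(x)}\le\frac12 .
\end{equation}
It suffices to consider a sequence $x_m$ in a fixed layer $\cL_l$, with $|x_m|\to\infty$ and $x_m/|x_m|\to x$. We have $\Psi(x)\le s_l$, and thus $\Psi(\varphi_T(x))<s_l$ by Assumption~\ref{hyp:grad}~i). By Lemma~\ref{lem:fluid}, the event that $X_T$ is in a higher layer contributes $o(1)$ to $\E_{x_m}V(X_T)$. The lower layers contribute $O(|x_m|^{p'})=o(V(x_m))$. If $\Psi(\varphi_T(x))<s_{l-1}$, the layer $\cL_l$ itself contributes $o(1)$, and the ratio tends to $0$.

In the remaining case $s_{l-1}\le\Psi(\varphi_t(x))\le s_l$ on $[0,T]$, and we must bound the ratio $\E_{x_m}V_l(X_T)/V_l(x_m)$. If $l$ is odd, it tends to $|\varphi_T(x)|^{p_l}$. This is at most $Ce^{-cT}$ by Assumption~\ref{hyp:grad}~ii) and Lemma~\ref{lem:decay}. If $l=2j$, then \eqref{eq:thin} allows us to apply Lemma~\ref{lem:W}, and \eqref{eq:exponents} gives the bound $Ce^{-cT}$ again. The constants do not depend on $T$ or $x$, which proves \eqref{eq:drift}.

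\paragraph{Step 3: Conclusion.}
By \eqref{eq:drift}, $\E_xV(X_T)\le\frac34V(x)+C$ for all $x$. Iterating, and using \eqref{eq:approx} between multiples of $T$, we obtain
\begin{equation}\label{eq:moment}
\E_x|X_t|^{p_1}\le C\bigl(1+e^{-ct}V(x)\bigr).
\end{equation}
By Lemma~\ref{lem:exist}~a) there is an invariant probability $\pi$.

Let $X$ and $X'$ be two solutions driven by the same $Q_i$. By \eqref{eq:moment} and Fatou's lemma, $\liminf_m|X_m-X'_m|<\infty$ a.s. By \eqref{eq:coupling}, the conditional probability at time $m$ that their spikes eventually agree is at least $e^{-\|A\||X_m-X'_m|}$. L\'evy's zero-one law shows that this event is almost sure. In particular $X_t-X'_t\to0$ a.s. Hence $\pi$ is unique, and $X_t$ converges in law to $\pi$. Finally \eqref{eq:moment} gives $\int|x|^{p_1}\,\pi(dx)<\infty$.\qed

\subsection*{Proof of Theorem~\ref{thm:crit}~b)}

We first record what accessibility gives, for any hyperbolic mode. From any initial condition, with positive probability there is no spike until $X$ is near $0$, and then the spikes prescribed by Definition~\ref{def:mode}~b) occur in quick succession. Therefore, for every $x$ and for arbitrarily large $R$,
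\begin{equation}\label{eq:access}
\P_x(|X_m-Rv|\le d+1)>0\quad\text{for all large integers }m .
\end{equation}
Now let $k=0$ and $e^{\gamma T}\ge4$. For $x\in\cU(\delta)$ we have $S(\varphi_T(x))=e^{\gamma T}S(x)$ and $\|\Pi\varphi_T(x)\|\le e^{(\gamma_--\gamma)T}\delta S(\varphi_T(x))$. By \eqref{eq:approx}, with probability at least $1-C/S(x)$ we have $X_T\in\cU(\delta)$ and $S(X_T)\ge2S(x)$. The failure probabilities at successive steps sum to at most $2C/S(x)$. With \eqref{eq:access}, this shows that $|X_t|\to\infty$ with positive probability from every state. Lemma~\ref{lem:exist}~c) concludes the proof.\qed

\subsection*{Proof of Theorem~\ref{thm:tail}}

We have $|N(0,1]|\le e|X_1|$. Under Assumption~\ref{hyp:grad} with $n=1$, the mode is not attracting by Theorem~\ref{thm:crit}~b), and the previous proof shows that $\pi$ has finite moments of all orders $p<\alpha$. This gives both upper bounds in \eqref{eq:tail}. It remains to prove the first assertion of the theorem, which gives both lower bounds.

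We hold each unstable coordinate for just long enough that it cannot leave the cone before time $nT$, where $n$ now denotes a number of steps. Fix $T$ with $e^{\gamma T}\ge16$ and $\gamma T/2\ge\log4$, and let
\[
n_i=\biggl\lceil n\,\frac{(\theta_i-\gamma)T+\log4}{(\theta_i-\gamma/2)T}\biggr\rceil\le n .
\]
Let $\mathcal O$ be the set of states satisfying the hypotheses of Lemma~\ref{lem:hold} with $F=\{1,\dots,k\}$. By \eqref{eq:access}, $\pi(\mathcal O)>0$. Starting from $\mathcal O$, we require at each step $m=0,\dots,n-1$ the event of Lemma~\ref{lem:hold} with $F=\{i:m<n_i\}$.

Let us check that \eqref{eq:state} persists. Write $S_m=S(X_{mT})$ and $u_m=\max(|D_i(X_{mT})|,S_m^{1/2})$. For $m\le n_i$ we have $u_m=S_m^{1/2}\le R_T^{-1/2}S_m$. For $m\ge n_i$ we have $u_{m+1}\le2e^{\theta_iT}u_m$, while always $S_{m+1}\ge\frac12e^{\gamma T}S_m$. Thus, for $n_i\le m\le n$,
\[
\frac{u_m}{S_m}\le S_{n_i}^{-1/2}\bigl(4e^{(\theta_i-\gamma)T}\bigr)^{n-n_i}
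\le R_T^{-1/2}\,4^ne^{(\theta_i-\gamma)Tn-(\theta_i-\gamma/2)Tn_i}\le R_T^{-1/2},
\]
by the choice of $n_i$. The lemma therefore applies at every step. Under $\P_\pi$, all $n$ events occur with probability at least
\[
\pi(\mathcal O)\,c_0^n\prod_{i=1}^ke^{-(\theta_i-\gamma/2)Tn_i}\ \ge\ c_T\bigl(4^{-k}c_0\,e^{-\alpha\gamma T}\bigr)^n ,
\]
where $c_T>0$ does not depend on $n$. When they occur, the number of spikes during the last step is at least
\[
|X_{nT}|-|X_{(n-1)T}|\ge\tfrac12S_n-2S_{n-1}\ge\tfrac14S_n\ge\tfrac14R_T\bigl(\tfrac12e^{\gamma T}\bigr)^n .
\]
We cover this step by $\lceil T\rceil$ unit intervals, use stationarity, and let $n\to\infty$. This gives
\[
\liminf_{R\to\infty}\frac{\log\P_\pi(|N(0,1]|>R)}{\log R}\ge-\frac{\alpha\gamma T+\log(4^k/c_0)}{\gamma T-\log2}.
\]
Since $c_0$ does not depend on $T$, letting $T\to\infty$ concludes the proof.\qed

\subsection*{Proof of Theorem~\ref{thm:ex}}

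Write $a=2+2\rho$, $\kappa=\rho^2+4\rho$ and $\kappa'=2\rho^2+2$. The characteristic polynomial of $A_\rho$ is
\[
\mu^3-a\mu^2+(1+\kappa)\mu-\kappa'=(\mu-2)\bigl((\mu-\rho)^2+1\bigr),
\]
and the eigenvector $(2,1,4\rho-1)$ for $\mu=2$ is positive. Let $\rho\ne2$. Every $A$ near $A_\rho$ has a real eigenvalue $\mu$ near $2$ with a positive eigenvector $v$. This is a hyperbolic growing mode, with $J=A-\mathrm{Id}$ and $\gamma=\mu-1$. It is attracting if $\rho<2$. If $\rho>2$, then $k=2$ and $\alpha(v)=(\operatorname{tr}A-3\mu)/(\mu-1)$.

The mode is accessible. Let the first neuron spike $\lfloor Rv_1\rfloor$ times, then the third one $\lfloor Rv_3\rfloor$ times, then the second one $\lfloor Rv_2\rfloor$ times. For $A$ near $A_\rho$ and $R$ large, each of these spikes has positive intensity. Part b) now follows from Theorem~\ref{thm:crit}~b). For part a), let $\rho>2$. We must check Assumption~\ref{hyp:grad} with $n=1$.

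\paragraph{Step 1: For $A_\rho$, every fluid solution off the ray $\R_+v$ tends to $0$.}
The function $y=e^t\varphi_t(x)$ solves
\[
\dot y_1=(ay_1-y_2-y_3)^+,\qquad\dot y_2=y_1,\qquad\dot y_3=(\kappa y_1-\kappa'y_2)^+ .
\]
If $ay_1\le y_2+y_3$ at some time, then $y_1$ is constant afterwards, $y$ grows at most linearly, and $\varphi_t(x)\to0$. Otherwise the point $(r,s)=(y_2/y_1,y_3/y_1)$ stays forever in the triangle $\Delta=\{r,s\ge0,\ r+s\le a\}$. It solves the locally Lipschitz planar system
\begin{equation}\label{eq:planar}
\dot r=1-rG,\qquad\dot s=(\kappa-\kappa'r)^+-sG,\qquad\text{where }G=a-r-s=\dot y_1/y_1 .
\end{equation}

Consider an equilibrium in $\Delta$. If $\kappa>\kappa'r$, it corresponds to a real eigenvector of $A_\rho$, and hence to $v$. We call it $P_0$; it is a source since $\rho>2$. If $\kappa\le\kappa'r$, then $s=0$, $G^2-aG+1=0$ and $G=1/r\le\kappa'/\kappa<2$. As $a>6$, $G$ is the smaller root, which is less than $1$. We call this equilibrium $P_1$.

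Let $\ell=1+\frac12\rho^2r-\frac12s$. A direct computation gives
\begin{equation}\label{eq:ell}
\dot\ell=(2-G)\,\ell-\tfrac12(\kappa'r-\kappa)^+ .
\end{equation}
Moreover $\ell(P_0)=\frac14((\rho-2)^2+1)>0$ and $\ell(P_1)>0$. The compact convex set $\Delta\cap\{\ell\le0\}$ contains no equilibrium, so by the Poincar\'e--Bendixson theorem \cite[Ch.~VII]{hartman} no orbit stays in it forever. Since $\{\ell\le0\}$ is forward invariant, an orbit that stays in $\Delta$ forever has $\ell>0$ at all times. This applies to the orbits inside the limit set $\omega$ of our solution. Thus $\omega$ lies in the convex set $\Delta\cap\{\ell>0\}$.

The vector field $f$ of \eqref{eq:planar} has divergence $a-3G$. On $\{\ell>0\}$, by \eqref{eq:ell},
\[
\operatorname{div}(\ell^{-3}f)=\ell^{-3}\bigl(a-3G-3\dot\ell/\ell\bigr)\ge\ell^{-3}(a-6)>0 .
\]
The flow therefore strictly increases the measure $\ell^{-3}\,dr\,ds$. It follows that $\Delta\cap\{\ell>0\}$ contains no periodic orbit and no homoclinic loop, because the region enclosed by such a curve would be invariant. If our solution is not on the ray $\R_+v$, the source $P_0$ does not belong to $\omega$. The Poincar\'e--Bendixson theorem then leaves only $\omega=\{P_1\}$. Hence $\dot y_1/y_1$ tends to a limit less than $1$. Since $|y|\le(1+a)y_1$, we get $\varphi_t(x)\to0$.

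\paragraph{Step 2: Perturbation.}
Here $\Pi=0$ and $|D_1|=|D_2|$. The forms $S$ and $D_1$ can be chosen continuous in $A$, and $\delta$ can be chosen the same for all $A$ near $A_\rho$. Inside $\cU(\delta)$, the ratio $|D_1|/S$ is multiplied by $e^{(\theta_1-\gamma)t}$ in time $t$. So the closure $\cL_A$ of $\R_+^3\setminus\cU(\delta)$ is forward invariant, and every solution off the ray $\R_+v$ enters it.

Let $\cL$ be the closure of the complement of $\cU(\delta/2)$ for the matrix $A_\rho$. It is forward invariant for $A_\rho$. By Step~1 and Lemma~\ref{lem:decay}, there is $T$ such that $|\varphi_T(x)|\le|x|/4$ on $\cL$. For $A$ near $A_\rho$ we have $\cL_A\subset\cL$, and by continuity of the flow $|\varphi_T(x)|\le|x|/2$ on $\cL_A$. Thus every solution off the ray tends to $0$. Assumption~\ref{hyp:grad} holds with $\eta_0=\delta/2$, $\Psi=-|D_1|/S$ on $\cU(\delta)$, and $\Psi=-\delta$ elsewhere. Theorems~\ref{thm:crit} and \ref{thm:tail} conclude the proof.\qed

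\subsection*{Proof of Theorem~\ref{thm:semi}}

Let $a=\beta(A)+4$. We first add two neurons to $A$. The network $B_0$ has state $(u,k,h)\in\R_+^d\times\R_+\times\R_+$ and intensities
\[
(1+Au)^+,\qquad\bigl(1+(a+1)k-|u|\bigr)^+,\qquad1+3h .
\]
We write $(U,K,H)$ for its state process, so that $U$ is the network $A$. The neuron $k$ grows fast if it manages to start, and it gets a chance to start whenever $U$ is small. The neuron $h$ provides a steady moderate growth. We set
\[
B_1=\mathsf R_a(B_0),\qquad A^\star=\mathsf R_2(B_1).
\]
The matrix $A^\star$ is rational, has size $d+6$, and is computable from $A$.

\paragraph{Step 1: If $A$ is fluid stable, then $B_0$ outruns $a-1$.}
By \eqref{eq:moment} with $n=0$ and $p_1=1$,
\begin{equation}\label{eq:U}
\E_u|U_t|\le C(1+e^{-ct}|u|).
\end{equation}
The pair $(U,K)$ is a network by itself. Given $U$, the process $K$ is nondecreasing in its initial condition, because its intensity is nondecreasing in $k$. Consider the asymptotic event $\cE=\{\liminf t^{-1}\log K_t\ge a\}$. By \eqref{eq:U} and Lemma~\ref{lem:single}, it has probability at least $1/2$ from $(0,k)$ for all large $k$. It thus has positive probability from $0$. By Lemma~\ref{lem:01}~a) and monotonicity, its probability is bounded below on each set $\{|u|\le M\}$, uniformly in $k$. Since $\liminf|U_t|<\infty$ a.s.\ by \eqref{eq:U}, Lemma~\ref{lem:01}~b) shows that $\cE$ is almost sure from every state.

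Now start from a state of size at most $R$. By \eqref{eq:U} there is $C_1$ such that $U_{t_1}$ is tight as $R\to\infty$, where $t_1=C_1\log R$. After $t_1$, the pair dominates the one restarted from $(U_{t_1},0)$. Let $s=C_2\log R$. By Lemma~\ref{lem:01}~c), w.h.p.
\[
|U_{t_1+s}|+K_{t_1+s}\ge e^{(a-1/2)s}.
\]
For $C_2$ large enough this exceeds $Re^{(a-1)(t_1+s)}$.

\paragraph{Step 2: Proof of a).}
By Step~1 and Proposition~\ref{prop:race}~a), $B_1$ has an invariant probability. By Lemma~\ref{lem:exist}~c), it grows subexponentially from $0$. By Proposition~\ref{prop:race}~b), $A^\star=\mathsf R_2(B_1)$ has no invariant probability.

\paragraph{Step 3: Under the assumption of b), $B_1$ outruns $1$.}
Start $B_0$ from $0$. Given $U$, the neuron $k$ never spikes with probability $\exp(-\int_0^\infty(1-|U_t|)^+\,dt)$, which is positive on $\{|U_t|\to\infty\}$. By \eqref{eq:growth} and the Borel--Cantelli lemma, $\limsup t^{-1}\log|U_t|\le\beta(A)$ and $\limsup t^{-1}\log H_t\le3$ a.s. Both bounds are less than $a-1$, unless $\beta(A)=0$; in any case Lemma~\ref{lem:single} improves the second one to $2<a-1$. So Proposition~\ref{prop:race}~b) applies to $B_1=\mathsf R_a(B_0)$. From every state, this network eventually stays outside $\cB$, and its neuron $l$ is silent from then on.

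In $B_1$ the neuron $h$ has intensity $(1+3H-\Theta L)^+$. Let $H^{t_0}$ be the process started from $0$ at time $t_0$, with intensity $\frac12+3H^{t_0}$, and driven by the same Poisson process. Then $H\ge H^{t_0}$ as long as $\Theta L\le1/2$ after $t_0$. Almost surely this holds forever for some integer $t_0$. By Lemma~\ref{lem:single}, the state $X$ of $B_1$ therefore satisfies
\begin{equation}\label{eq:B1}
\liminf_{t\to\infty}t^{-1}\log|X_t|\ge2\quad\text{a.s., from every initial condition.}
\end{equation}

Now start from $|x|\le R$, and let $t_2=8\log R$. If $\tau_\cB>t_2$, then $\Theta L\le1/2$ on $[2\log R,t_2]$ for large $R$. In that case, w.h.p.,
\[
|X_{t_2}|\ge H^{2\log R}_{t_2}\ge R^{11}\ge Re^{t_2}.
\]
If $\tau_\cB\le t_2$, then \eqref{eq:poly} and Lemma~\ref{lem:reset} give $\tau_M\le C_3\log R$ w.h.p. Let $s=2(1+C_3)\log R$. By \eqref{eq:B1} and Lemma~\ref{lem:01}~c), w.h.p.\ $|X_{\tau_M+s}|\ge e^{3s/2}\ge Re^{\tau_M+s}$. Thus $B_1$ outruns $1$, and Proposition~\ref{prop:race}~a) proves b).

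\paragraph{Step 4: Semidecidability.}
Baeumer and Kresin \cite[Theorem~2.6]{bk} construct a computable map from programs $P$ to rational matrices $A_P$ with the following properties, for baseline rates equal to $1$. If $P$ halts on input $0$, then $A_P$ is fluid stable. If it does not, then $\P_x(|X_t|\to\infty)>0$ for every $x$. By a) and b), the network $A_P^\star$ has an invariant probability if and only if $P$ does not halt on input $0$. The set of such programs is not semidecidable.\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:fluid}}

The process $\Gamma_t=|x|+|N(0,t]|$ dominates $\sup_{s\le t}|X_s|$. It has unit jumps, at rate at most $|b|+\beta(A)\Gamma_t$. Localization and Gronwall's lemma give \eqref{eq:growth}, as well as $\E_x\Gamma_T^m\le C(1+|x|)^m$ for integers $m$, and then for all $m>0$ by Jensen's inequality. Let $\cM_t=N(0,t]-\int_0^t\Lambda(X_s)\,ds$. For $m\ge1$, the Burkholder--Davis--Gundy inequality gives
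\[
\E_x\sup_{t\le T}|\cM_t|^m\le C\,\E_x\Gamma_T^{m/2}\le C(1+|x|)^{m/2}.
\]
We have $X_t=x+\int_0^t(\Lambda(X_s)-X_s)\,ds+\cM_t$ and $|\Lambda(y)-(Ay)^+|\le|b|$. The vector field of \eqref{eq:fluid} is globally Lipschitz, so that $\sup_{t\le T}|X_t-\varphi_t(x)|\le C(1+\sup_{t\le T}|\cM_t|)$. This proves \eqref{eq:approx} for $m\ge1$, and Jensen's inequality gives the case $m<1$.\qed

\subsection{Proof of Lemma~\ref{lem:exist}}

a) The averaged laws $t^{-1}\int_0^t\P_x(X_s\in\cdot)\,ds$ have a nonzero vague limit point $\nu$. Let $P_s$ be the semigroup of $X$. By the Feller property, $\nu P_s\le\nu$ for all $s$. Both sides have the same finite mass, so $\nu$ is invariant.

b) Let $V(x)=\log(e+|x|)$, $t_x=C\log|x|$ and $\sigma=\tau_M\wedge t_x$. By \eqref{eq:growth} and the concavity of $u\mapsto\log^2(e+u)$, we have $\E_xV(X_{t_x})^2\le C'V(x)^2$. By the Cauchy--Schwarz inequality,
\[
\E_xV(X_\sigma)\le\log(e+M)+\bigl(C'\,\P_x(\tau_M>t_x)\bigr)^{1/2}V(x).
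\]
Hence there is $M'\ge\max(M,2)$ such that $\E_xV(X_\sigma)\le V(x)/2\le V(x)-c\,\E_x\sigma$ for $|x|>M'$. Iterating with the strong Markov property gives $\E_x\tau_{M'}\le V(x)/c$.

Consider successive cycles which start in $\{|x|\le M'\}$, run for one unit of time, and then wait for the next visit to this set. Their conditional mean lengths are bounded. In each cycle, with conditional probability bounded below, there is no spike during the first unit of time, which is then spent in the set. Thus a) applies.

c) The first assertion follows from Fatou's lemma. Under $\P_\pi$, by Birkhoff's theorem, the fraction of time spent in $\{|x|>M\}$ converges a.s. The limit is less than $1$ for some random integer $M$, and the fraction of $[t,(1+\eps)t]$ spent in this set has the same limit for each $\eps>0$. If $|X_t|\ge e^{2\eps t}$, then $|X_s|\ge e^{\eps t}$ on this whole interval, which is impossible for large $t$. So the asymptotic event $\{t^{-1}\log(1+|X_t|)\to0\}$ is almost sure from $\pi$-almost every $x$. Since long periods without spikes have positive probability, $\pi$ charges every neighborhood of $0$. The continuity in Lemma~\ref{lem:01}~a) concludes the proof.\qed

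\end{document}
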